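\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{geometry}
\usepackage{titlesec}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{assump}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\divg}{\operatorname{div}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ini}{\textnormal{in}}
\newcommand{\jb}[1]{\langle #1 \rangle}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclareMathOperator*{\esssup}{ess\,sup}

\titleformat{\section}[block]{\centering\scshape\large}{\thesection.}{.4em}{}
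\titleformat{\subsection}[block]{\bfseries}{\thesubsection.}{.5em}{}
\titleformat{\subsubsection}[runin]{\itshape}{\normalfont\thesubsubsection.}{.5em}{}[.]

\title{Analytic WKB analysis of the Logarithmic Schr\"odinger Equation:\\
a short proof by Fourier majorants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Ferriere's theorem on the WKB system of the logarithmic Schr\"odinger equation with analytic data: the system is locally well posed uniformly in the semiclassical parameter $\eps$, and its solutions converge with rates $\sqrt{\eps}$ and $\eps$. We use a norm of Duchon--Robert type, in which the supremum in time is taken at each frequency. A single contraction estimate then gives the solution, its regularity and both rates, without energy estimates. It also shows that the extra regularity originally assumed for the rate $\eps$ is not needed.
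\end{abstract}

\section{Introduction}

\subsection{Setting}

Consider the logarithmic Schr\"odinger equation in semiclassical scaling,
\begin{equation} \label{eq:lognls}
    i \eps \partial_t u^\eps + \frac{\eps^2}{2} \Delta u^\eps = \lambda \, u^\eps \ln \abs{u^\eps}^2, \qquad x \in \R^d,
\end{equation}
where $d \geq 1$ and $\lambda \in \R$. G.~Ferriere \cite{Ferriere} looks for solutions $u^\eps = \exp ( \frac{\psi^\eps}{2} + i \frac{\phi^\eps}{\eps} )$, with $\psi^\eps$ complex and $\phi^\eps$ real, and takes the gradients $\zeta^\eps = \nabla \psi^\eps$ and $v^\eps = \nabla \phi^\eps$ as unknowns. This choice lets $u^\eps$ tend to zero at infinity, and it leads to
\begin{equation} \label{sys:main}
\left\{
\begin{aligned}
    &\partial_t v^\eps + (v^\eps \cdot \nabla) v^\eps + \lambda \Re \zeta^\eps = 0, & v^\eps(0) &= \nabla \phi^\eps_\ini, \\
    &\partial_t \zeta^\eps + \nabla (v^\eps \cdot \zeta^\eps) + \nabla \divg v^\eps = \frac{i \eps}{2} \nabla \bigl( \divg \zeta^\eps + \kappa \, \zeta^\eps \cdot \zeta^\eps \bigr), \quad & \zeta^\eps(0) &= \nabla \psi^\eps_\ini.
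\end{aligned}
\right.
\end{equation}
Here $a \cdot b = \sum_j a_j b_j$ for $a, b \in \mathbb{C}^d$. For $\eps = 0$, this is a form of the isothermal Euler system with density $e^{\Re \psi^0}$. The main theorem of \cite{Ferriere} solves \eqref{sys:main} on a time interval independent of $\eps \in [0,1]$ and estimates the distance to the solution with $\eps = 0$. Our aim is to give a simpler proof of that theorem.

\begin{rem}
    The system is written with $\kappa = 2$ in \cite{Ferriere}, whereas substituting the ansatz into \eqref{eq:lognls} gives $\kappa = \frac12$. We allow any fixed $\kappa \in \R$, so both values are covered.
\end{rem}

\subsection{Earlier work on the WKB analysis}

The use of a complex amplitude in the WKB analysis of nonlinear Schr\"odinger equations is due to E.~Grenier \cite{Grenier}. R.~Carles and A.~Nouri \cite{CarlesNouri} applied it to \eqref{eq:lognls} for $\lambda > 0$, away from vacuum. For $\lambda < 0$ the limit system is not hyperbolic, and it is natural to take analytic data, as P.~G\'erard \cite{Gerard} and L.~Thomann \cite{Thomann} did for other nonlinearities. R.~Carles and C.~Gallo \cite{CarlesGallo1, CarlesGallo2} developed an energy method for such data in the spaces of J.~Ginibre and G.~Velo \cite{GinibreVelo}, where a decreasing radius of analyticity yields half a derivative in $L^2$ in time.

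The proof in \cite{Ferriere}, which is the only one we know for \eqref{sys:main}, follows this method. It builds a sequence of solutions to linear transport and Schr\"odinger equations, bounds it by induction, and proves its convergence in a weaker norm. Uniqueness uses a bootstrap argument, and each of the two rates has its own energy estimate. These steps rest on a list of eleven linear and bilinear inequalities, which distribute derivatives between $L^\infty$ and $L^2$ norms in time.

\subsection{Fourier majorants}

We measure a function instead by a time-independent majorant of its weighted Fourier transform. Products are then controlled by the ordinary Sobolev product law, applied to the majorants, while integration in time gains a \emph{whole} derivative with a small constant. The Schr\"odinger group does not change the modulus of the Fourier transform, so it plays no part in the estimates. As a result, \eqref{sys:main} can be solved like an ordinary differential equation in a Banach algebra.

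Norms of this kind are not new. In the Wiener algebra, they were used by J.~Duchon and R.~Robert \cite{DuchonRobert} for vortex sheets and later by D.~Ambrose for other problems (see \cite[Sections 3.2 and 3.3]{Ambrose}). Taking the time norm before summing over frequencies is also the principle of the Chemin--Lerner spaces \cite{CheminLerner}. For the recovery of a derivative from a shrinking exponential weight, see the model problems in \cite{CGP} and \cite[Section 2]{PaicuZhang}.

We use an $L^2$ version of these norms, and two observations let us recover the full statement of \cite{Ferriere} from it. First, all the $L^2$ bounds in time follow from the majorant if the result is stated for a radius which decreases twice as fast as the one used in the construction. Second, the Duhamel map is a contraction for a whole range of weaker norms at once. The convergence rates therefore reduce to a bound on one explicit remainder.

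\subsection{Main result}

\subsubsection{Notations for analytic spaces}

We write $\hat f(\xi) = \int f(x) e^{-i x \cdot \xi} \diff x$ and $\jb{\xi} = (1 + \abs{\xi}^2)^{1/2}$. For $s \in \R$ and $\delta \geq 0$, the space $\cH^s_\delta$ of scalar or vector valued distributions is defined by the norm
\begin{equation*}
    \norm{f}_{s,\delta} \coloneqq \norm[\big]{\jb{\xi}^s e^{\delta \jb{\xi}} \hat f \,}_{L^2}.
\end{equation*}
Thus $H^s \coloneqq \cH^s_0$ is the Sobolev space. Pairs $(\zeta, v)$ are measured in
\begin{equation*}
    \bH^s_\delta \coloneqq \cH^s_\delta \times \cH^{s+1}_\delta, \qquad \norm{(\zeta,v)}_{\bH^s_\delta}^2 \coloneqq \norm{\zeta}_{s,\delta}^2 + \norm{v}_{s+1,\delta}^2.
\end{equation*}
Let $\Lambda$ be the Fourier multiplier with symbol $\jb{\xi}$. When $\delta$ depends on time, $f \in L^p_T \cH^s_\delta$ means that $t \mapsto e^{\delta(t) \Lambda} f(t)$ belongs to $L^p((0,T), H^s)$, with the corresponding norm, and $f \in \cC_T \cH^s_\delta$ means that it belongs to $\cC([0,T], H^s)$. The same notation is used for pairs.

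\subsubsection{Result on $(\zeta^\eps, v^\eps)$}

Throughout the paper, $\ell > \frac d2$ and $\delta_\ini > 0$ are given. The hypothesis on the data is that of \cite{Ferriere}.

\begin{assump} \label{ass:bound}
    The functions $\psi^\eps_\ini$ and $\phi^\eps_\ini$ are of class $\cC^1$, $\phi^\eps_\ini$ is real-valued, and for some $\omega_\ini > 0$,
    \begin{equation*}
        \norm{(\nabla \psi^\eps_\ini, \nabla \phi^\eps_\ini)}_{\bH^\ell_{\delta_\ini}}^2 \leq \omega_\ini \qquad \text{for all } \eps \in [0,1].
    \end{equation*}
\end{assump}

For $s \leq \ell$, the distance between the data is denoted by
\begin{equation*}
    D^\eps_s \coloneqq \norm{(\nabla \psi^\eps_\ini - \nabla \psi^0_\ini, \, \nabla \phi^\eps_\ini - \nabla \phi^0_\ini)}_{\bH^s_{\delta_\ini}}.
\end{equation*}

\begin{theorem} \label{th:main}
    Under Assumption \ref{ass:bound}, there are constants $M, C > 0$, depending only on $d$, $\ell$, $\lambda$, $\kappa$ and $\omega_\ini$, with the following properties. Let $\delta(t) \coloneqq \delta_\ini - M t$ and $0 < T < \delta_\ini / M$.
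    \begin{itemize}
        \item For each $\eps \in [0,1]$, system \eqref{sys:main} has a solution
        \begin{equation*}
            (\zeta^\eps, v^\eps) \in \cC_T \bH^\ell_\delta \cap L^2_T \bH^{\ell + \frac12}_\delta,
        \end{equation*}
        with $v^\eps$ real-valued. It is the only solution in $\cC([0,T], L^2 \times H^1) \cap L^\infty_T \bH^\ell_\delta$.

        \item For all $\eps \in (0,1]$ and $\theta \in [0,1]$,
        \begin{equation} \label{eq:rate}
            \norm{(\zeta^\eps - \zeta^0, v^\eps - v^0)}_{L^\infty_T \bH^{\ell - \theta}_\delta}
            + \norm{(\zeta^\eps - \zeta^0, v^\eps - v^0)}_{L^2_T \bH^{\ell - \theta + 1/2}_\delta}
            \leq C \bigl( \eps^\theta + D^\eps_{\ell - \theta} \bigr).
        \end{equation}
    \end{itemize}
\end{theorem}

\begin{rem}
    This contains \cite[Theorem 1.4]{Ferriere}. Existence and uniqueness are stated there in $L^\infty_T \bH^\ell_\delta \cap \cC_T \bH^{\ell - 1/2}_\delta \cap L^2_T \bH^{\ell + 1/2}_\delta$, which lies between our existence class and our uniqueness class. The two convergence estimates given there are the cases $\theta = \frac12$ and $\theta = 1$ of \eqref{eq:rate}. For the second one, \cite{Ferriere} assumes $\ell > \frac{d+1}{2}$, which we do not need. The further results of \cite{Ferriere}, on $(\psi^\eps, \phi^\eps)$ and on the first corrector, are not discussed here.
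\end{rem}

\subsection{Outline}

Section \ref{sec:cauchy} puts \eqref{sys:main} in integral form, introduces the majorant norm, and proves existence and then uniqueness. Section \ref{sec:limit} deduces \eqref{eq:rate} from the contraction estimate used for existence. No result from the works cited above is used in the proofs.

\section{Cauchy problem} \label{sec:cauchy}

\subsection{Transformation of the system}

We work with $U \coloneqq (\zeta, \Lambda v)$, so that $\norm{U}_{s,\delta} = \norm{(\zeta,v)}_{\bH^s_\delta}$. System \eqref{sys:main} becomes
\begin{equation} \label{eq:U}
    \partial_t U = i \eps A U + F_\eps(U), \qquad U(0) = U^\eps_\ini \coloneqq (\nabla \psi^\eps_\ini, \Lambda \nabla \phi^\eps_\ini),
\end{equation}
where
\begin{equation} \label{eq:F}
    A U \coloneqq \begin{pmatrix} \frac12 \nabla \divg \zeta \\[2pt] 0 \end{pmatrix},
    \qquad
    F_\eps(U) \coloneqq - \begin{pmatrix}
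        \nabla \bigl[ \divg v + v \cdot \zeta - \frac{i \eps \kappa}{2} \, \zeta \cdot \zeta \bigr] \\[2pt]
        \Lambda \bigl[ \lambda \Re \zeta + (v \cdot \nabla) v \bigr]
    \end{pmatrix}.
\end{equation}
The symbol of $A$ is a real symmetric matrix. Hence $S_\eps(t) \coloneqq e^{i \eps t A}$ is a Fourier multiplier whose symbol is unitary at every $\xi$, and it leaves the second component unchanged. Set
\begin{equation*}
    I_\eps f(t) \coloneqq \int_0^t S_\eps(t - \tau) f(\tau) \diff \tau.
\end{equation*}
We will use Duhamel's formula in the following form. If $f \in L^\infty((0,T), H^s)$ for some $s \in \R$, then $U \in \cC([0,T], L^2)$ solves $\partial_t U = i \eps A U + f$ in the sense of distributions if and only if $U = S_\eps U(0) + I_\eps f$.

\subsection{Analytic functions and their majorants}

Let $\mu > 0$, to be chosen below, and $0 < T < \delta_\ini / (2\mu)$. We use two radii,
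\begin{equation*}
    \sigma(t) \coloneqq \delta_\ini - \mu t, \qquad \delta(t) \coloneqq \delta_\ini - 2 \mu t.
\end{equation*}
For a function $f$ such that $\hat f$ is measurable on $(0,T) \times \R^d$, define
\begin{equation*}
    f^*(\xi) \coloneqq \esssup_{0 < t < T} \, e^{\sigma(t) \jb{\xi}} \abs{\hat f(t,\xi)},
    \qquad
    \norm{f}_{X^s} \coloneqq \norm{\jb{\xi}^s f^*}_{L^2}.
\end{equation*}
On the Fourier side, the space $X^s$ given by this norm is a weighted $L^2_\xi L^\infty_t$ space, so it is complete. Since $\sigma \geq \delta_\ini / 2$, its elements are bounded in time with values in every Sobolev space, and their products are well defined.

\begin{lem} \label{lem:majorant}
    Let $s \in \R$ and $\eps \in [0,1]$.
    \begin{enumerate}
        \item For $g \in \cH^s_{\delta_\ini}$ and $f \in X^{s-1}$,
        \begin{equation} \label{eq:linear}
            \norm{S_\eps g}_{X^s} \leq \norm{g}_{s,\delta_\ini}, \qquad \norm{I_\eps f}_{X^s} \leq \mu^{-1} \norm{f}_{X^{s-1}}.
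        \end{equation}
        \item For $f \in X^s$,
        \begin{equation} \label{eq:embed}
            \norm{f}_{L^\infty_T \cH^s_\delta} \leq \norm{f}_{X^s}, \qquad \norm{f}_{L^2_T \cH^{s + 1/2}_\delta} \leq (2\mu)^{-1/2} \norm{f}_{X^s}.
        \end{equation}
        \item If $\abs{s} \leq \ell$, then, with $K_0$ depending only on $d$ and $\ell$,
        \begin{equation} \label{eq:product}
            \norm{fg}_{H^s} \leq K_0 \norm{f}_{H^\ell} \norm{g}_{H^s}, \qquad \norm{fg}_{X^s} \leq K_0 \norm{f}_{X^\ell} \norm{g}_{X^s}.
        \end{equation}
    \end{enumerate}
\end{lem}

\begin{proof}
    1. The symbol of $S_\eps$ being unitary, we have $(S_\eps g)^* \leq e^{\delta_\ini \jb{\xi}} \abs{\hat g}$ and
    \begin{equation*}
        e^{\sigma(t) \jb{\xi}} \abs{\widehat{I_\eps f}(t,\xi)} \leq f^*(\xi) \int_0^t e^{-\mu (t - \tau) \jb{\xi}} \diff \tau \leq \frac{f^*(\xi)}{\mu \jb{\xi}}.
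    \end{equation*}

    2. Both bounds follow from
    \begin{equation} \label{eq:dominated}
        e^{\delta(t) \jb{\xi}} \abs{\hat f(t,\xi)} \leq e^{-\mu t \jb{\xi}} f^*(\xi),
    \end{equation}
    the second one because $\int_0^\infty \jb{\xi} e^{-2 \mu t \jb{\xi}} \diff t = (2\mu)^{-1}$.

    3. Since $\jb{\xi} \leq \jb{\xi - \eta} + \jb{\eta}$ and $\sigma \geq 0$, we have $(fg)^* \leq (2\pi)^{-d} f^* * g^*$. So both inequalities reduce to the classical estimate, for $a, b \geq 0$,
    \begin{equation*}
        \norm{\jb{\xi}^s (a * b)}_{L^2} \leq K_0 \norm{\jb{\xi}^\ell a}_{L^2} \norm{\jb{\xi}^s b}_{L^2},
    \end{equation*}
    whose proof we recall. Let $0 \leq s \leq \ell$. Considering which of $\jb{\eta}$ and $\jb{\xi - \eta}$ is larger, we find $\jb{\xi}^s \leq 2^\ell \bigl( \jb{\eta}^s + \jb{\xi - \eta}^\ell \jb{\eta}^{s - \ell} \bigr)$. By Young's inequality, the left-hand side is at most
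    \begin{equation*}
        2^\ell \bigl( \norm{a}_{L^1} \norm{\jb{\xi}^s b}_{L^2} + \norm{\jb{\xi}^\ell a}_{L^2} \norm{\jb{\xi}^{s - \ell} b}_{L^1} \bigr).
    \end{equation*}
    The Cauchy--Schwarz inequality bounds the two $L^1$ norms as required, because $\jb{\xi}^{-\ell} \in L^2$. The case $-\ell \leq s < 0$ follows by duality, the adjoint of convolution with $a$ being convolution with $a(-\,\cdot)$.
\end{proof}

The next lemma is the only estimate on $F_\eps$ that we need.

\begin{lem} \label{lem:lipschitz}
    There is $K > 0$, depending only on $d$, $\ell$, $\lambda$ and $\kappa$, such that for $\abs{s} \leq \ell$, $\eps \in [0,1]$ and $U, U' \in X^\ell$,
    \begin{equation*}
        \norm{F_\eps(U) - F_\eps(U')}_{X^{s-1}} \leq K \bigl( 1 + \norm{U}_{X^\ell} + \norm{U'}_{X^\ell} \bigr) \norm{U - U'}_{X^s}.
    \end{equation*}
    The same estimate holds for $U, U' \in H^\ell$, with each $X^r$ replaced by $H^r$.
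\end{lem}

\begin{proof}
    The operators $\nabla$ and $\Lambda$ map $X^s$ to $X^{s-1}$ with norm at most $1$, so it is enough to estimate in $X^s$ the differences of the square brackets in \eqref{eq:F}. These brackets are polynomials of degree two in the components of $\zeta$, $\bar\zeta$, $v$ and $\nabla v$, with coefficients bounded uniformly in $\eps$. Each such component depends $\R$-linearly on $U$, and its $X^r$ norm is at most $\norm{U}_{X^r}$ for every $r$. Indeed, $\abs{\hat U}^2 = \abs{\hat\zeta}^2 + \jb{\xi}^2 \abs{\hat v}^2$ and $(\bar\zeta)^*(\xi) = \zeta^*(-\xi)$. This settles the linear terms. For the quadratic terms, write $fg - f'g' = f (g - g') + g' (f - f')$ and apply \eqref{eq:product}, with $f$ and $g'$ in $X^\ell$. The proof in Sobolev norms is identical.
\end{proof}

\subsection{Existence of the solution}

Since $K$ depends neither on $\mu$ nor on $T$, we may choose
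\begin{equation*}
    R \coloneqq 2 \sqrt{\omega_\ini}, \qquad \mu \coloneqq 2 K (1 + 2R), \qquad M \coloneqq 2 \mu.
\end{equation*}
Then $\delta$ and $T$ are as in Theorem \ref{th:main}. Let $B$ be the closed subset of $X^\ell$ formed by the $U$ whose second component is real and which satisfy $\norm{U}_{X^\ell} \leq R$. Set $G_\eps(U) \coloneqq I_\eps F_\eps(U)$. By \eqref{eq:linear} and Lemma \ref{lem:lipschitz},
\begin{equation} \label{eq:contraction}
    \norm{G_\eps(U) - G_\eps(U')}_{X^s} \leq \frac12 \norm{U - U'}_{X^s} \qquad \text{for all } U, U' \in B \text{ and } \abs{s} \leq \ell.
\end{equation}
We also have $G_\eps(0) = 0$ and $\norm{S_\eps U^\eps_\ini}_{X^\ell} \leq R/2$, and the second components of $S_\eps U^\eps_\ini$ and $G_\eps(U)$ are real for $U \in B$. Taking $s = \ell$, we see that $U \mapsto S_\eps U^\eps_\ini + G_\eps(U)$ is a contraction from $B$ to $B$. It has a fixed point
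\begin{equation} \label{eq:fixed}
    U^\eps = S_\eps U^\eps_\ini + I_\eps F_\eps(U^\eps) \in B.
\end{equation}

By \eqref{eq:embed}, $U^\eps \in L^2_T \cH^{\ell + 1/2}_\delta$. For almost every $\xi$, the Fourier transform of $F_\eps(U^\eps)$ is bounded in time, so \eqref{eq:fixed} shows that $\hat U^\eps(\cdot, \xi)$ is continuous on $[0,T]$. Dominated convergence, with the bound \eqref{eq:dominated}, gives $U^\eps \in \cC_T \cH^\ell_\delta$. By Duhamel's formula, $U^\eps$ solves \eqref{eq:U}. This proves the existence part of Theorem \ref{th:main}.

\subsection{Uniqueness of the solution}

Another solution is not known in advance to lie in $B$, so we argue directly, by the familiar combination of a frequency cutoff with Gronwall's lemma. Let $U, U' \in \cC([0,T], L^2) \cap L^\infty_T \cH^\ell_\delta$ solve \eqref{eq:U}, and set $W \coloneqq U - U'$. Both solutions are bounded in $\cH^\ell_\gamma$, where $\gamma \coloneqq \delta(T) > 0$. For $N \geq 1$, separating $\jb{\xi} \leq N$ from $\jb{\xi} > N$ gives
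\begin{equation*}
    \norm{W}_{H^\ell} \leq N \norm{W}_{H^{\ell - 1}} + e^{-\gamma N} \norm{W}_{\ell, \gamma}.
\end{equation*}
Suppose that $W(t_0) = 0$. Duhamel's formula from time $t_0$ and the Sobolev version of Lemma \ref{lem:lipschitz}, with $s = \ell$, yield for $t \in [t_0, T]$
\begin{equation*}
    \norm{W(t)}_{H^{\ell - 1}} \leq C_0 \int_{t_0}^t \bigl( N \norm{W(\tau)}_{H^{\ell - 1}} + e^{-\gamma N} \bigr) \diff \tau,
\end{equation*}
where $C_0 > 0$ is independent of $N$, $t_0$ and $t$. By Gronwall's lemma,
\begin{equation*}
    N \norm{W(t)}_{H^{\ell - 1}} \leq e^{(C_0 (t - t_0) - \gamma) N}.
\end{equation*}
Letting $N \to \infty$, we get $W(t) = 0$ whenever $t - t_0 \leq \gamma / C_0$. Starting from $t_0 = 0$, finitely many such steps cover $[0,T]$. The first part of Theorem \ref{th:main} is proved.

\section{Semiclassical limit} \label{sec:limit}

It remains to prove \eqref{eq:rate}. In this section, $C$ denotes constants which depend only on $d$, $\ell$, $\lambda$, $\kappa$ and $\omega_\ini$. The difference $W^\eps \coloneqq U^\eps - U^0$ satisfies
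\begin{equation*}
    \partial_t W^\eps = i \eps A W^\eps + F_\eps(U^\eps) - F_\eps(U^0) + \eps E,
    \qquad
    E \coloneqq \frac{i}{2} \begin{pmatrix} \nabla ( \divg \zeta^0 + \kappa \, \zeta^0 \cdot \zeta^0 ) \\ 0 \end{pmatrix}.
\end{equation*}
Since $U^0 \in B$, \eqref{eq:product} gives $\norm{E}_{X^{\ell - 2}} \leq C$. By Duhamel's formula,
\begin{equation} \label{eq:difference}
    W^\eps = S_\eps (U^\eps_\ini - U^0_\ini) + \bigl( G_\eps(U^\eps) - G_\eps(U^0) \bigr) + r^\eps, \qquad r^\eps \coloneqq \eps I_\eps E.
\end{equation}
We bound the remainder in two ways. Its definition and \eqref{eq:linear} give $\norm{r^\eps}_{X^{\ell - 1}} \leq C \eps$. On the other hand, the three other terms of the identity \eqref{eq:difference} have $X^\ell$ norms at most $2R$, $R$ and $R$, so $\norm{r^\eps}_{X^\ell} \leq 4R$. H\"older's inequality in $\xi$ now gives, for $\theta \in [0,1]$,
\begin{equation*}
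    \norm{r^\eps}_{X^{\ell - \theta}} \leq \norm{r^\eps}_{X^{\ell - 1}}^{\theta} \norm{r^\eps}_{X^\ell}^{1 - \theta} \leq C \eps^\theta.
\end{equation*}
As $\ell > \frac12$, we have $\abs{\ell - \theta} \leq \ell$. We may therefore apply \eqref{eq:linear} and \eqref{eq:contraction} to \eqref{eq:difference} with $s = \ell - \theta$:
\begin{equation*}
    \norm{W^\eps}_{X^{\ell - \theta}} \leq D^\eps_{\ell - \theta} + \frac12 \norm{W^\eps}_{X^{\ell - \theta}} + C \eps^\theta.
\end{equation*}
The left-hand side is finite, hence at most $2 D^\eps_{\ell - \theta} + 2 C \eps^\theta$. By \eqref{eq:embed}, this is \eqref{eq:rate}, and the proof of Theorem \ref{th:main} is complete. \qed

\begin{rem}
    For data independent of $\eps$ and $\ell > \frac{d+1}{2}$, it is already observed in \cite[Remark 1.8]{Ferriere} that the rate $\sqrt{\eps}$ follows from the rate $\eps$ and the uniform bounds. Interpolating $r^\eps$ instead of $W^\eps$ extends this to general data, while keeping the estimate linear in $D^\eps_{\ell - \theta}$.
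\end{rem}

\end{document}
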